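# An elementary proof of the uniqueness of topological contact Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Spaeth proved that a topological contact isotopy determines its Hamiltonian. We give a short, self-contained proof. Apart from basic analysis, it uses only Darboux's theorem and the Brouwer degree. It also shows that their hypothesis on conformal factors can be dropped.

## 1. Introduction

Let $M$ be a closed manifold of dimension $2n+1$ with contact form $\alpha$ and Reeb field $R$. A smooth Hamiltonian $H\colon[0,1]\times M\to\mathbb R$ determines a vector field $X_t$ by
$$\alpha(X_t)=H_t,\qquad \iota_{X_t}d\alpha=dH_t(R)\,\alpha-dH_t .$$
We call the flow and trajectories of $X_t$ the flow and trajectories of $H$. On $L^1([0,1],C^0(M))$ we use the norm
$$\|H\|=\int_0^1\max_M|H_t|\,dt .$$

**Theorem 1.** *Let $H_i$ be smooth Hamiltonians whose flows $\phi_i^t$ converge to the identity, uniformly on $[0,1]\times M$. If $\|H_i-H\|\to0$ for some $H\in L^1([0,1],C^0(M))$, then $H_t=0$ for almost every $t$.*

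The main theorem of Müller and Spaeth [MS3, Theorem 1.1] is this statement with one more hypothesis: the conformal factors $h_i$, defined by $(\phi_i^t)^*\alpha=e^{h_i^t}\alpha$, must converge uniformly. Their norm has integrand $\operatorname{osc}H_t+|\operatorname{mean}H_t|$. This lies between $\max|H_t|$ and $3\max|H_t|$, so the two norms are equivalent. Theorem 1 therefore contains their theorem.

### Previous work

The symplectic analogue is due to Viterbo [V2] for uniformly convergent Hamiltonians, and to Buhovsky and Seyfaddini [BuS] for convergence that is $L^1$ in time. Banyaga and Spaeth [BaS] treated strictly contact isotopies of regular contact manifolds.

For general contact isotopies, the only proof I know of is the one in [MS3], which adapts [BuS]. It studies the space of Hamiltonians that generate the identity, reduces to time-independent ones, and smooths these by convolution on the Heisenberg group. It relies on four results from [MS1]:

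- the group structure on topological contact dynamical systems;
- the transformation law for these systems;
- the uniqueness of the limiting conformal factor;
- the converse theorem that the Hamiltonian determines the isotopy.

The last of these rests on the energy–capacity inequality of Lalonde and McDuff [LM], and hence on pseudoholomorphic curves.

### What is new

The proof below needs none of these results or constructions, and it quotes no rigidity theorem from symplectic or contact topology. We prove one inequality for a single smooth flow in a Darboux ball (Proposition 5) and pass to the limit. The inequality comes from a degree argument applied to an explicit function, whose almost critical points are Euler polygons for the flow. Sections 2–5 contain the whole proof.

Conformal factors never enter the argument. This gives the following stronger uniqueness theorem, proved in Section 6.

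**Theorem 2.** *Let $H_i$ and $F_i$ be smooth Hamiltonians with $\|H_i-H\|\to0$ and $\|F_i-F\|\to0$. Suppose that their flows $\phi_i^t$ and $\psi_i^t$ converge uniformly on $[0,1]\times M$ to isotopies of homeomorphisms $\phi^t$ and $\psi^t$. If $\phi^t=\psi^t$ on an open set $U$ for all $t$, then $H_t=F_t$ on $\phi^t(U)$ for almost every $t$.*

For convergent conformal factors this is in [MS3, Corollary 1.3 and Section 4]. Without that hypothesis, both theorems appear to be new.

### Sources of the ideas

The function in Section 3 is a discrete form of Herglotz's variational principle; compare [VBS]. It is an explicit, approximate version of the generating families of Chaperon [Cha] and Chekanov [Che]. Bounding a minimax value by the Hamiltonian goes back to Viterbo [V1]; for Legendrians see [CFP] and [Z]. Lemma 3 is a linking argument of the kind found in [R]. We use these ideas, but none of the theorems in these works.

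## 2. A saddle point lemma

For $(q,w)\in\mathbb R^n\times\mathbb R$ put
$$f(q,w)=(w-1)^2(w+2)+w|q|^2 .$$
Then
$$f(0,1)=0,\qquad f\ge0\ \text{ where } w\ge0,\qquad f(q,0)=2. \tag{1}$$

**Lemma 3.** *Let $S$ be a smooth function of $(q,w,u,v)\in\mathbb R^n\times\mathbb R\times\mathbb R^m\times\mathbb R^m$. Suppose that*
$$a\le S-\big(f(q,w)+|u|^2-|v|^2\big)\le b$$
*everywhere, for constants with $b-a<2$. Then $|\nabla S|$ takes arbitrarily small values on the set $\{a\le S\le b\}$.*

*Proof.* Let $e(v)=(0,1,0,v)$ and $Y=\{v=0,\ w\ge0\}$. By (1),
$$S(e(v))\le b,\qquad S\ge a\ \text{ on } Y,\qquad S\ge a+2>b\ \text{ on }\partial Y=\{v=0,\ w=0\}.$$
Let $g_s$ be the flow of $-\nabla S/(1+|\nabla S|^2)$. It has speed less than $1$, so it is complete, and it does not increase $S$.

Fix $T>0$. We claim that $g_T(e(v))\in Y$ for some $v$. Let $V_s(v)$ and $W_s(v)$ be the $v$- and $w$-coordinates of $g_s(e(v))$. For $0\le s\le T$ consider the map
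$$\Psi_s(v,\lambda)=\big(V_s(v),\ \lambda-W_s(v)\big)$$
on the cylinder $\{|v|\le T+2,\ 0\le\lambda\le T+2\}$. Since $|V_s(v)-v|\le T$ and $|W_s(v)-1|\le T$, it has no zero with $|v|=T+2$ or $\lambda=T+2$. It has no zero with $\lambda=0$ either, because that would give a point of $\partial Y$ with $S\le b$. The map $\Psi_0(v,\lambda)=(v,\lambda-1)$ has degree $1$ over the origin. By homotopy invariance of the degree, $\Psi_T$ has a zero. This proves the claim.

Along the flow line from this $e(v)$ to $Y$ we have $a\le S\le b$, and so
$$\int_0^T\frac{|\nabla S|^2}{1+|\nabla S|^2}\,ds\le b-a .$$
Since $T$ is arbitrary, the lemma follows. ∎

## 3. Finding a trajectory

Give $\mathbb R^{2n+1}$ the coordinates $x=(q,p,z)$ and the contact form $\alpha_0=dz-p\cdot dq$. Subscripts $q,p,z,w$ denote partial derivatives. The vector field of a Hamiltonian $K$ is
$$X=\big(-K_p,\ \ K_q+K_z\,p,\ \ K-p\cdot K_p\big). \tag{2}$$
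We follow trajectories that start on the compact set
$$L=\{(q,f_q,f): f_w=0\}=\{(q,\ 2wq,\ 2-2w^3):\ |q|^2+3w^2=3\}.$$
This is the standard Legendrian sphere, whose front is the "flying saucer".

**Lemma 4.** *Let $K\colon[0,1]\times\mathbb R^{2n+1}\to\mathbb R$ be smooth, and suppose that $K(t,x)$ depends only on $t$ for $x$ outside a compact set. Put*
$$a=\int_0^1\min K_t\,dt,\qquad b=\int_0^1\max K_t\,dt .$$
*If $b-a<2$, then some trajectory of $K$ starts on $L$ and ends at a point with $p=0$ and $a\le z\le b$.*

*Proof.* The field $X$ is bounded and Lipschitz in $(t,x)$. Let $N$ be large and $\tau=1/N$. The constants $C$, and those in $O(\cdot)$, depend only on $K$.

*Step 1: the discrete action.* Take independent variables $w\in\mathbb R$ and $q_0,\dots,q_N,p_1,\dots,p_N\in\mathbb R^n$. Define functions of them by $p_0=f_q(q_0,w)$, $z_0=f(q_0,w)$ and
$$z_{k+1}=z_k+p_{k+1}\cdot(q_{k+1}-q_k)+\tau K(k\tau,q_k,p_{k+1},z_k)\qquad(0\le k<N). \tag{3}$$
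Let $S=z_N$. The invertible linear substitution $p_{k+1}=u_k+v_k$, $q_{k+1}-q_k=u_k-v_k$ gives
$$S=f(q_0,w)+|u|^2-|v|^2+\tau\sum_{k=0}^{N-1}K(k\tau,q_k,p_{k+1},z_k).$$
The last term lies between the Riemann sums $a_N=\tau\sum_k\min K_{k\tau}$ and $b_N=\tau\sum_k\max K_{k\tau}$, which tend to $a$ and $b$. For each large $N$, Lemma 3 therefore gives a point at which
$$a_N\le z_N\le b_N,\qquad |dS|\le\tau^2. \tag{4}$$
Here we may measure $dS$ in the original variables, since $N$ is fixed when the lemma is applied.

*Step 2: the differential of $S$.* In formulas with index $k$, evaluate $K$ and its derivatives at $(k\tau,q_k,p_{k+1},z_k)$. Put
$$c_k=1+\tau K_z,\qquad P_k=c_kp_k-p_{k+1}+\tau K_q,\qquad Q_k=q_{k+1}-q_k+\tau K_p .$$
Let $\theta_k=dz_k-p_k\cdot dq_k$. Then $\theta_0=f_w\,dw$, and differentiating (3) gives
$$\theta_{k+1}=c_k\theta_k+P_k\cdot dq_k+Q_k\cdot dp_{k+1}.$$
With $\mu_k=c_k\cdots c_{N-1}$ and $\mu_N=1$, it follows that
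$$dS=p_N\cdot dq_N+\mu_0f_w\,dw+\sum_{k=0}^{N-1}\mu_{k+1}\big(P_k\cdot dq_k+Q_k\cdot dp_{k+1}\big).$$
The differential of each independent variable occurs exactly once. Also $\mu_k\ge(1-C/N)^N$, which is bounded away from zero for large $N$. So at the point (4),
$$p_N,\quad f_w(q_0,w),\quad P_k,\quad Q_k\quad\text{are all } O(\tau^2). \tag{5}$$

*Step 3: this point is an Euler polygon.* We have the identity
$$c_k(p_{k+1}-p_k)=\tau(K_q+K_z\,p_{k+1})-P_k .$$
Since $X$ is bounded and $c_k=1+O(\tau)$, the estimates (5) give
$$p_{k+1}-p_k=\tau(K_q+K_z\,p_{k+1})+O(\tau^2),\qquad q_{k+1}-q_k=-\tau K_p+O(\tau^2).$$
In particular $p_{k+1}-p_k=O(\tau)$. As $p_N=O(\tau^2)$, all the $p_k$ are $O(1)$. Hence (3) gives
$$z_{k+1}-z_k=\tau(K-p_{k+1}\cdot K_p)+O(\tau^2).$$
Put $x_k=(q_k,p_k,z_k)$. It differs from $(q_k,p_{k+1},z_k)$ by $O(\tau)$, so by (2) these three equations say that
$$x_{k+1}=x_k+\tau X(k\tau,x_k)+O(\tau^2).$$
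If $\gamma$ is the true trajectory starting at $x_0$, the points $\gamma(k\tau)$ satisfy the same relation. The errors $\delta_k=|x_k-\gamma(k\tau)|$ thus satisfy $\delta_0=0$ and $\delta_{k+1}\le(1+C\tau)\delta_k+C\tau^2$. Therefore $\delta_N=O(\tau)$.

Now let $N\to\infty$. By (5), $f_w=|q_0|^2+3w^2-3$ tends to $0$. Along a subsequence, $x_0$ therefore converges to a point of $L$, and $x_N$ converges to the endpoint of the trajectory starting there. This endpoint has $p=0$ by (5), and $a\le z\le b$ by (4). ∎

## 4. The local inequality

On $L$ we have $|q|^2\le3$, $|p|^2=12w^2(1-w^2)\le3$ and $0\le z\le4$. So $L$ lies in the interior of the ball $B=\{|x|\le6\}$. Moreover,
$$z\le|p|^2\quad\text{at every point of } L \text{ with } z\le 7/4. \tag{6}$$
Indeed, at such a point $\frac12\le w\le1$, and so $z=2(1-w^3)\le3(1-w^2)\le12w^2(1-w^2)$.

**Proposition 5.** *Let $I$ be a compact interval, and let $G\colon I\times B\to\mathbb R$ be a smooth Hamiltonian with $\int_I\max_B|G_t|\,dt<1$. Let $0\le\varepsilon\le\frac12$. Suppose that every trajectory starting on $L$ at the initial time of $I$ stays in the interior of $B$ throughout $I$, and ends within distance $\varepsilon$ of its starting point. Then*
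$$\int_I\min_B G_t\,dt\le2\varepsilon .$$

*Proof.* Rescaling time, we may assume $I=[0,1]$. Choose a smooth function $\chi\colon\mathbb R^{2n+1}\to[0,1]$ that is supported in the interior of $B$ and equals $1$ near the compact set swept out by $L$. Put
$$K_t=\chi\,G_t+(1-\chi)\,G_t(0).$$
Then $K$ and $G$ have the same trajectories starting on $L$, and $\min_BG_t\le K_t\le\max_BG_t$. In particular, the numbers $a,b$ of Lemma 4 satisfy $-1<a\le b<1$.

Lemma 4 gives a trajectory from some $x\in L$ to a point $y$ with $p(y)=0$ and $a\le z(y)<1$. Since $|x-y|\le\varepsilon$, we have $|p(x)|\le\varepsilon$ and $z(x)\le\frac32$. By (6), $z(x)\le\varepsilon^2$. Hence
$$\int_I\min_BG_t\,dt\le a\le z(y)\le\varepsilon^2+\varepsilon\le2\varepsilon. \qquad\blacksquare$$

## 5. Proof of Theorem 1

By a *Darboux ball* we mean an embedded copy of $B$ in $M$ on which $\alpha=\kappa\alpha_0$ for some constant $\kappa>0$. Every nonempty open set contains one, by Darboux's theorem and the dilations $(q,p,z)\mapsto(\rho q,\rho p,\rho^2z)$. Fix a countable family $\mathcal B$ of Darboux balls such that every nonempty open set contains a member of $\mathcal B$.

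Let $B\in\mathcal B$. In its coordinates, the vector field of $H_i$ is that of $H_i/\kappa$ with respect to $\alpha_0$. Let $I=[r,s]\subset[0,1]$ be any interval so short that $\int_I\max_M|H_t|\,dt<\kappa$. The flow of $H_i$ starting at time $r$ is $\phi_i^t\circ(\phi_i^r)^{-1}$, and it converges uniformly to the identity. So for large $i$, Proposition 5 applies to $H_i/\kappa$ on $I\times B$, with $\varepsilon=\varepsilon_i\to0$. Since $\|H_i-H\|\to0$, we obtain
$$\int_I\min_BH_t\,dt\le0 .$$
This holds for all sufficiently short intervals $I$. Hence $\min_BH_t\le0$ for almost every $t$.

As $\mathcal B$ is countable, for almost every $t$ this inequality holds for all $B\in\mathcal B$ at once. For such $t$ the open set $\{H_t>0\}$ contains no member of $\mathcal B$, so it is empty. Thus $H_t\le0$ for almost every $t$.

With respect to the contact form $-\alpha$, the same flows have Hamiltonians $-H_i$. The same argument therefore gives $-H_t\le0$ for almost every $t$. ∎

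## 6. Proof of Theorem 2

The usual reduction to Theorem 1 uses the isotopy $(\phi_i^t)^{-1}\circ\psi_i^t$, whose Hamiltonian contains a conformal factor. We instead run one flow forwards and then the other backwards.

Write $\phi^{t,r}=\phi^t\circ(\phi^r)^{-1}$, and likewise for $\psi$, $\phi_i$ and $\psi_i$. By compactness, $(t,x)\mapsto(\phi^t)^{-1}(x)$ is uniformly continuous. It follows that $(\phi_i^t)^{-1}\to(\phi^t)^{-1}$ and $\phi_i^{t,r}\to\phi^{t,r}$ uniformly in all variables. The same holds for $\psi$.

Fix $B\in\mathcal B$. The set $J=\{t: B\subset\phi^t(U)\}$ is open in $[0,1]$. Let $I=[r,s]\subset J$. Choose a smooth function $\sigma\colon[0,2]\to I$ that is constant near $1$, goes monotonically from $r$ to $s$ on $[0,1]$, and returns monotonically to $r$ on $[1,2]$. Define the smooth Hamiltonian
$$G_i(t,x)=\begin{cases}\sigma'(t)\,H_i(\sigma(t),x),&0\le t\le1,\\[2pt] \sigma'(t)\,F_i(\sigma(t),x),&1\le t\le2.\end{cases}$$
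Its flow is $\phi_i^{\sigma(t),r}$ for $t\le1$, and $\psi_i^{\sigma(t),s}\circ\phi_i^{s,r}$ for $t\ge1$.

If $I$ is short enough, then for all large $i$ this flow keeps $L$ in the interior of $B$, and $\int_0^2\max_B|G_i(t,\cdot)|\,dt<\kappa$. The final maps converge uniformly to $\psi^{r,s}\circ\phi^{s,r}$, which is the identity on $\phi^r(U)\supset B$. Apply Proposition 5 to $G_i/\kappa$ and let $i\to\infty$. After changing variables by $\sigma$ on each half of $[0,2]$, we get
$$\int_I\Big(\min_BH_t-\max_BF_t\Big)\,dt\le0 .$$
Consequently, for almost every $t$, we have $\min_BH_t\le\max_BF_t$ for every $B\in\mathcal B$ contained in $\phi^t(U)$.

For such $t$ and any $c\in\mathbb R$, the open set $\phi^t(U)\cap\{H_t>c>F_t\}$ contains no member of $\mathcal B$, so it is empty. Thus $H_t\le F_t$ on $\phi^t(U)=\psi^t(U)$. Exchanging the two sequences gives equality. ∎
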